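\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}

\title[Supersaturation of induced even cycles]{Supersaturation of induced even cycles for every sparseness constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding, Gao, Liu, Luan, and Sun asked whether every $(c,t)$-sparse graph with $n$ vertices and $Ct^{1-1/\ell}n^{1+1/\ell}$ edges has $\Omega(t^{2\ell-2}n^2)$ induced copies of $C_{2\ell}$. We prove an asymptotic version of this statement. For every $c>0$ and all large $\ell$, already $Ct^{1-1/k}n^{1+1/k}$ edges, where $k=\ell-25\ell^{2/3}$, force $\Omega(d^{2\ell})$ induced copies, where $d$ is the average degree. This count is optimal. We also obtain it with $k=\ell$ whenever $c>1-1/(\ell-1)$, which strengthens a theorem of D\v{z}avoronok, Gabsdil, Mylet, Popa, and Shao.
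\end{abstract}

\maketitle

\section{Introduction}

Bondy and Simonovits \cite{BS} proved that an $n$-vertex graph of average degree $d\ge Cn^{1/\ell}$ contains the cycle $C_{2\ell}$. By a theorem of Simonovits (see \cite{ES}) it contains $\Omega(d^{2\ell})$ of them, and random graphs show that this order cannot be improved.

An induced analogue has to exclude large cliques and bicliques. Following Fox, Nenadov, and Pham \cite{FNP}, call a graph \emph{$(c,t)$-sparse}, where $0<c\le1$ and $t\ge1$, if $e(A,B)\le(1-c)|A||B|$ for all vertex sets $A,B$ of size at least $t$. Here $e(A,B)$ counts the adjacent pairs in $A\times B$, and the sets may overlap. Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} proved an induced Bondy--Simonovits theorem for $K_{t,t}$-free graphs. Ding, Gao, Liu, Luan, and Sun \cite{Ding} then showed that $Ct^{1-1/\ell}n^{1+1/\ell}$ edges force an induced $C_{2\ell}$ in a $(c,t)$-sparse graph, and they asked for the counting version.

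\begin{problem}[\cite{Ding}]\label{prob}
Given $c$ and $\ell$, are there $C,C'>0$ such that every $(c,t)$-sparse graph with $n$ vertices and at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges has at least $C't^{2\ell-2}n^2$ induced copies of $C_{2\ell}$?
\end{problem}

The case $\ell=2$ is contained in \cite{FNP}. Dong, Gao, Li, and Liu \cite{DGLL} counted induced even cycles in almost-regular $K_{s,s}$-free graphs, under a density condition exponential in $s$. The closest earlier result is due to D\v{z}avoronok, Gabsdil, Mylet, Popa, and Shao \cite{DGMPS}. They answered Problem~\ref{prob}, with the count $\Omega(d^{2\ell})$, for $c\ge1-1/(32\ell^2)$.

Our main theorem removes the restriction on $c$ and keeps the optimal count, while the exponent $1/\ell$ becomes $(1+o(1))/\ell$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\ell_0$ such that for every $\ell\ge\ell_0$ and every $c>0$ there are $C,C'>0$ with the following property. Put $k=\ell-25\ell^{2/3}$. If an $n$-vertex graph of average degree $d$ is $(c,t)$-sparse for some $t$ and has at least $Ct^{1-1/k}n^{1+1/k}$ edges, then it has at least $C'd^{2\ell}$ induced copies of $C_{2\ell}$.
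\end{theorem}

For $C\ge1$ the hypothesis forces $n\ge t$, so it becomes weaker as $k$ grows, and it implies $d^{2\ell}\ge t^{2\ell-2}n^2$. A version with $k>\ell$ would improve the exponent in the Bondy--Simonovits theorem. At $k=\ell$ we raise the permitted value of $1-c$ from order $\ell^{-2}$ to order $\ell^{-1}$.

\begin{theorem}\label{thm:exact}
For every $\ell\ge2$ and $c>1-1/(\ell-1)$ there are $C,C'>0$ such that every $(c,t)$-sparse graph with $n$ vertices, average degree $d$ and at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges has at least $C'd^{2\ell}$ induced copies of $C_{2\ell}$.
\end{theorem}

We do not settle Problem~\ref{prob} in full, since we do not reach $k=\ell$ and arbitrary $c$ simultaneously.

\subsection*{Proof overview}
As in \cite{DGMPS}, two conditionally independent and well-spread vertices are non-adjacent with probability at least $c-o(1)$. For small $c$ a union bound over the chords is useless. We therefore exclude chords one at a time, choosing the conditioning so that no earlier requirement links the two ends of the current chord.

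Take two independent walks of length $\ell$ with common ends. We restrict to walks along which the numbers of alternative subwalks follow a pattern of period two. If vertices of both parities can be resampled, then the chords can be excluded in a suitable order. Otherwise all the freedom is concentrated on one parity, and a walk which zigzags between two levels exploits it twice as often. The resulting surplus of closed walks allows us to give up excluding some chords, and to use them as edges of the cycle instead.

Closing two walks by a zigzag goes back to \cite{BS} and is used in \cite{Ding}. The successive exclusion of chords follows the treatment of trees in \cite{FNP}. The minimal heavy walks in Section~\ref{sec:exact} are a variant of the admissible paths of \cite{CJL,Ding}.

\subsection*{Notation}
We work with graphs $G\subseteq\Gamma$. Two vertices \emph{touch}, written $u\simeq v$, if they are equal or adjacent in $\Gamma$. A walk is \emph{induced} if no two non-consecutive vertices touch, and \emph{induced cycle} means an induced $C_{2\ell}$ in $\Gamma$. We write $w^j_{xy}$ for the number of walks of length $j$ from $x$ to $y$ in $G$.

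Both theorems are proved by considering a sequence of counterexamples with $c$ and $\ell$ fixed, and asymptotic notation refers to this sequence. An event is \emph{negligible} if it has probability $o(1)$ and \emph{substantial} if it has probability $\Omega(1)$. It holds \emph{whp} if its complement is negligible. We pass to subsequences freely, so each event we consider is negligible or substantial. We may round $t$ up to an integer.

For discrete random variables $X,Y$, let $\pi(X\mid Y)$ be the random variable which equals $\PP(X=x\mid Y=y)$ when $(X,Y)=(x,y)$. For any $\omega\to\infty$ we have the following.
\begin{enumerate}[label=(P\arabic*)]
\item If each value of $Y$ allows at most $N$ values of $X$, then whp $\pi(X\mid Y)\ge1/(\omega N)$.
\item Conditioning on a substantial event $F$ multiplies $\pi(X\mid Y)$ by at most $1/\PP(F\mid Y)$, and whp in the new measure this factor is at most $\omega$.
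\end{enumerate}

\section{Controlling Chords}

Throughout this section $\Gamma$ is $(c,t)$-sparse. A random vertex $u$ is \emph{spread given $Z$} if $\PP(u\in S(Z))=o(1)$ for every choice of sets $S(Z)$ of size at most $t$. This holds if whp $\pi(u\mid Z)=o(1/t)$. It remains true if we condition on a substantial event, forget part of $Z$, or add to $Z$ a variable which is independent of $u$ given $Z$.

Our first lemma is a relative form of \cite[Lemma 2.5]{DGMPS}.

\begin{lemma}\label{lem:pair}
Let $X$ and $Y$ be independent given $Z$. Let a vertex $u$ and an event $F_1$ be determined by $(X,Z)$, and let $v$ and $F_2$ be determined by $(Y,Z)$. If $u$ and $v$ are spread given $Z$, then $F=F_1\cap F_2$ satisfies
\[
\PP(F,\ u\simeq v)\le(1-c)\PP(F)+o(1).
\]
In particular, if $F$ is substantial, then so is $F\cap\{u\not\simeq v\}$.
\end{lemma}

\begin{proof}
Given $Z$, put $\mu(x)=\PP(F_1,u=x\mid Z)$ and $\nu(x)=\PP(F_2,v=x\mid Z)$. Let $\alpha$ and $\beta$ be the sums of the $t$ largest entries of $\mu$ and $\nu$, so that $\mathbb E(\alpha+\beta)=o(1)$. Erasing these entries leaves vectors $\mu'$ and $\nu'$ with entries at most $\alpha/t$ and $\beta/t$.

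If $\|\mu'\|_1\le\alpha$ or $\|\nu'\|_1\le\beta$, then $\mu'\times\nu'$ has mass at most $\alpha+\beta$. Otherwise both normalised vectors have entries at most $1/t$, so they are convex combinations of uniform distributions on $t$-sets. Adjacent pairs then carry at most a $(1-c)$-fraction of the mass of $\mu'\times\nu'$. The erased entries contribute at most $\alpha+\beta$, and the case $u=v$ at most $\alpha$. Hence
\[
\PP(F,\ u\simeq v\mid Z)\le(1-c)\PP(F\mid Z)+3(\alpha+\beta),
\]
and we take expectations.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $v_0\dots v_r$ be a random walk in $\Gamma$ which is a Markov chain given $Z$. Suppose that $v_i$ is spread given $(Z,v_{i+1})$ for $i\le r-2$, and given $(Z,v_{i-1})$ for $i\ge2$. Then the walk is induced with substantial probability.
\end{lemma}

\begin{proof}
Impose the conditions $v_i\not\simeq v_j$ in increasing order of $j-i\ge2$. Given $Z$ and $v_{i+1},\dots,v_{j-1}$, the parts $v_{\le i}$ and $v_{\ge j}$ are independent, and no earlier condition involves both. So Lemma~\ref{lem:pair} applies at each step.
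\end{proof}

A \emph{broom of length $m$}, where $2\le m\le\ell$, is a random walk $v_0\dots v_{m+1}$ in $\Gamma$ such that
\begin{itemize}
\item $v_{m+1}$ is independent of $(v_1,\dots,v_{m-1})$ given $(v_0,v_m)$;
\item each of $v_1,\dots,v_{m-1},v_{m+1}$ is spread given $(v_0,v_m)$;
\item $v_m$ is spread given $(v_0,v_{m+1})$.
\end{itemize}
Its \emph{handle} is $v_0\dots v_m$. When we specify only a handle, $v_{m+1}$ is taken to be an independent copy of $v_{m-1}$ given $(v_0,v_m)$.

A broom generates a closed walk of length $2\ell$ as follows. Given $v_0$, continue the handle by a Markov chain $v_m\dots v_{2\ell-m}$, the \emph{zigzag}, whose steps alternately follow the law of $v_{m+1}$ given $(v_0,v_m)$ and the law of $v_m$ given $(v_0,v_{m+1})$. (For $m=\ell$ no step is taken.) Then return to $v_{2\ell}=v_0$ along a fresh handle, conditioned to have ends $v_0$ and $v_{2\ell-m}$. The two \emph{arms} are given by $P_i=v_i$ and $Q_i=v_{2\ell-i}$ for $0\le i\le\ell$. They are independent and identically distributed given $(v_0,v_\ell)$.

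The broom is \emph{clean} if whp $v_i\not\simeq v_j$ for all $i\le m-2$ and $i+2\le j\le2\ell-m$. Two arms $P,Q$ are \emph{separated} if $P_i\not\simeq Q_j$ whenever $0<i,j<\ell$ and $\max(i,j)\ge m$.

\begin{lemma}\label{lem:sep}
For a clean broom, take a bounded number of arms, including $P$ and $Q$, which share their ends and are independent given these ends.
\begin{enumerate}[label=\textup{(\alph*)}]
\item With substantial probability both $P$ and $Q$ are induced.
\item Let $F=F_1\cap F_2$ be substantial, where $F_1$ does not involve the interior of $Q$ and $F_2$ does not involve the interior of $P$. Then $F'=F\cap\{P,Q\text{ are separated}\}$ is substantial, and $\PP(P_i\simeq Q_j\mid F')\le1-c+o(1)$ for all $0<i,j<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:chain} to $v_{m-1}\dots v_\ell$ with $Z=v_0$. Cleanness deals with the other pairs in $P$, and the Cauchy--Schwarz inequality passes from one arm to two.

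For (b), cleanness deals with the pairs with $\min(i,j)\le m-2$ and $\max(i,j)\ge m$. Impose the remaining conditions of separation in decreasing order of $i+j$. Each time, apply Lemma~\ref{lem:pair} with $Z$ consisting of the ends, the other arms, $P_{>i}$ and $Q_{>j}$. Every earlier condition has a vertex in $Z$, and $P_i,Q_j$ are spread given $Z$ because $i,j\ge m-1$. Thus $F'$ is substantial. For the last assertion apply Lemma~\ref{lem:pair} once more, with $P_{\ge m}$ and $Q_{\ge m}$ in place of $P_{>i}$ and $Q_{>j}$.
\end{proof}

Chords between the two handles may remain. The next lemma uses them to replace the first parts of the handles.

\begin{lemma}\label{lem:close}
For every clean broom of length $m<\ell$ there is $0\le j<m$ such that each of the following events is substantial:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $v_j,\dots,v_{2\ell-j}$ are consecutive vertices of an induced cycle;
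\item some vertex touches both $v_j$ and $v_{2\ell-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the event that $P$ and $Q$ are induced and separated, which is substantial by Lemma~\ref{lem:sep}. If $F\cap\{P_j\simeq Q_i\}$ is negligible for all $0<i,j<m$, take $j=0$. Otherwise choose $0<i\le j<m$ for which this event is substantial, with $i+j$ as large as possible, and denote the event by $P\to Q$.

Take arms $P^0,\dots,P^{2j}$ which are independent given their common ends. By Sidorenko's inequality for paths, applied given the ends, and Jensen's inequality, the event
\[
P^0\to P^1\leftarrow P^2\to\dots\to P^{2j-1}\leftarrow P^{2j}
\]
has probability at least $\PP(P\to Q)^{2j}$. Considering $P^0$ and $P^2$ gives (b).

Put $z_a=P^a_j$ for even $a$ and $z_a=P^a_i$ for odd $a$. For each pair $a,b$ with $|a-b|\ge2$ in turn, require that $P^a$ and $P^b$ are separated and that $z_a\not\simeq z_b$. All earlier conditions concern other pairs of arms, so the event stays substantial by Lemma~\ref{lem:sep}(b).

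Now all arms are induced and pairwise separated. By the choice of $i+j$, whp two interior vertices of different arms do not touch if their positions sum to more than $i+j$. Also whp $z_a\ne z_{a+1}$, since these vertices are independent and spread given the ends. Hence
\[
v_\ell\,P^0_{\ell-1}\dots P^0_{j+1}\,z_0z_1\dots z_{2j}\,P^{2j}_{j+1}\dots P^{2j}_{\ell-1}\,v_\ell
\]
is a chordless cycle of length $2(\ell-j)+2j$. As $(P^0,P^{2j})$ has the law of $(P,Q)$, this gives (a).
\end{proof}

\section{Technical Lemmas}

We need the following form of the Erd\H os--Simonovits regularisation lemma.

\begin{lemma}[see {\cite[Lemma 3.2]{JY}}]\label{lem:ES}
For $0<\alpha<1$ there are $C_0,K_0$ such that, for $C\ge C_0$, every $n$-vertex graph with at least $Cn^{1+\alpha}$ edges has a non-empty subgraph $H$ with $\Delta(H)\le K_0\delta(H)$ and $e(H)\ge\frac C4v(H)^{1+\alpha}$.
\end{lemma}

We must also control the degrees in the host graph. They can be much larger than those in the regular subgraph, but then we gain correspondingly elsewhere. Put $M=10^\ell$.

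\begin{lemma}\label{lem:reg}
Let $2\le k\le\ell$. Suppose that for some $c$ there are no constants $C,C'>0$ such that $Ct^{1-1/k}n^{1+1/k}$ edges force $C'd^{2\ell}$ induced cycles in every $(c,t)$-sparse graph with $n$ vertices and average degree $d$. Then there is a sequence of graphs $G\subseteq\Gamma$ on common sets of $n$ vertices, with parameters $d$, $t$ and $K\to\infty$, such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $\Gamma$ is $(c,t)$-sparse, $\Delta(\Gamma)=O(Kd)$, and all degrees in $G$ are $\Theta(d)$;
\item $K^Mnt^{k-1}\le d^k$;
\item only $O(d^{2\ell}/K^M)$ induced cycles contain an edge of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\varepsilon\to0$ and $(c,t)$-sparse graphs $\Gamma_0$, with $n_0$ vertices and average degree $d_0$, which satisfy $n_0t^{k-1}\le\varepsilon d_0^k$ and have at most $\varepsilon d_0^{2\ell}$ induced cycles. These properties persist in an induced subgraph of largest average degree. So we may assume that no subgraph has average degree above $d_0$.

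At least half of the edges lie in $O(\varepsilon d_0^{2\ell-1}/n_0)$ induced cycles each. Apply Lemma~\ref{lem:ES} to these edges with $\alpha=1/(M+2\ell)$. We get an almost-regular graph $H$ of average degree $d\le d_0$ on $O(n_0(d/d_0)^{M+2\ell})$ vertices. The graph $\Gamma_0[V(H)]$ has average degree at most $d_0$. So deleting the vertices whose degree in it exceeds a large constant times $d_0$ destroys at most half of the edges of $H$. Then repeatedly delete vertices of degree less than $d/8$ in $H$. This leaves a graph $G$ with all degrees $\Theta(d)$.

Let $\Gamma=\Gamma_0[V(G)]$, $n=v(G)$ and $K=\varepsilon^{-1/(2M)}d_0/d$. Then (R1) holds, and
\[
K^Mn=O\big(\varepsilon^{-1/2}n_0(d/d_0)^{2\ell}\big).
\]
This gives (R2). It also gives (R3), since the number of cycles in question is $O(nd\cdot\varepsilon d_0^{2\ell-1}/n_0)$.
\end{proof}

The next lemma lets us make $t$ small. Its proof is a fingerprint argument in the style of Kleitman and Winston \cite{KW}.

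\begin{lemma}\label{lem:sample}
Let $\Gamma$ be a $(c,1/\sigma)$-sparse graph on $n$ vertices, where $N=\sigma n\to\infty$. Let $U$ contain each vertex independently with probability $\sigma$. Then whp $\Gamma[U]$ is $(c/64,\log^3N)$-sparse.
\end{lemma}

\begin{proof}
Let $q=\lceil32c^{-1}\log(16N/c)\rceil$. For $S\in V(\Gamma)^q$, let $B_S$ be the set of vertices that are non-adjacent to at most $cq/8$ entries of $S$. If $|B_S|<1/\sigma$, put $Z_S=B_S$. Otherwise let $Z_S$ be the set of vertices with more than $(1-c)|B_S|$ neighbours in $B_S$. In both cases $|Z_S|<1/\sigma$.

Suppose that $e(A,B)>(1-c/64)|A||B|$, and choose $S\in A^q$ uniformly. By Markov's inequality, $\mathbb E|B\setminus B_S|\le|B|/8$. Call a vertex bad if it is non-adjacent to at least $c|A|/4$ vertices of $A$. By Chernoff's bound, the expected number of bad vertices in $B_S$ is at most $ne^{-cq/32}\le c/(16\sigma)$. So for some $S$ the set $B_S$ contains at least half of $B$ and at most $c/(4\sigma)$ bad vertices. If $|B_S|\ge1/\sigma$, then $e(A,B_S)\ge(1-c/2)|A||B_S|$, so at least half of $A$ lies in $Z_S$. Thus in either case $Z_S$ contains half of $A$ or half of $B$.

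Let $s=\lfloor\frac13\log^3N\rfloor$. The expected number of $S\in U^q$ for which $Z_S$ contains $s$ vertices of $U$ outside $S$ is at most $q(qN)^q/s!=o(1)$. Hence whp $|Z_S\cap U|<\frac12\log^3N$ for all $S\in U^q$, and the lemma follows.
\end{proof}

Finally, we adapt Linial's colour-set argument \cite{Linial} to walks in a graph. See \cite{AF,HL} for the corresponding fact about independent random variables.

\begin{lemma}\label{lem:period}
For all $b\ge0$ and $r\ge1$ there is $\varepsilon>0$ with the following property. Let $x_0x_1\dots$ be the stationary simple random walk on a graph, and let $\chi$ be an $r$-colouring of the walks of length $2b$. Then $\chi(x_0\dots x_{2b})=\chi(x_2\dots x_{2b+2})$ with probability at least $\varepsilon$.
\end{lemma}

\begin{proof}
For $b=0$ take $\varepsilon=1/r$, since $x_0$ and $x_2$ are independent and identically distributed given $x_1$. For $b\ge1$, let $\varepsilon'$ be the constant for $b-1$ and $2^r$ colours. For a walk $W$ of length $2b-2$, let $\psi(W)$ be the set of colours that its random two-step extension receives with probability at least $\varepsilon'/(2r)$. With probability at least $\varepsilon'/2$,
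\[
\chi(x_0\dots x_{2b})\in\psi(x_0\dots x_{2b-2})=\psi(x_2\dots x_{2b}).
\]
Exposing two more steps shows that $\varepsilon=\varepsilon'^2/(4r)$ works.
\end{proof}

\section{Proof of the Main Theorem}

Let $L$ be the largest even integer with $L^3\le\ell$, and put
\[
E=25L^2,\qquad\theta=32/L.
\]
Take $\ell_0$ so large that $L\ge1000$, and hence $\ell\le1.01L^3$. It suffices to prove Theorem~\ref{thm:main} with $k=\ell-E$. Suppose that it fails, and take a sequence as in Lemma~\ref{lem:reg}.

Keep each vertex independently with probability $\sigma$, where $(\sigma d)^k=K^M\sigma n$. Then $\sigma\le1/t$ by (R2). Since $n=\Omega(d)$, we have $(\sigma d)^{k-1}=\Omega(K^M)$, so $\sigma d\to\infty$ and $K=o((\sigma d)^{1/\ell})$. By Chernoff's bound, whp $\Theta(\sigma n)$ vertices remain, and each of them has degree $\Theta(\sigma d)$ in $G$ and $O(K\sigma d)$ in $\Gamma$. By (R3), with probability at least $1/2$ only $O(\sigma n(\sigma d)^{\ell+E})$ induced cycles with an edge in $G$ remain. Fix an outcome with these properties for which the conclusion of Lemma~\ref{lem:sample} holds.

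Delete from $G$ the half of its edges that lie in the most induced cycles, and then delete vertices of low degree as before. After renaming $c$, $t$, $d$ and $n$, we have the following.
\begin{enumerate}[label=(S\arabic*)]
\item $\Gamma$ is $(c,t)$-sparse, all degrees in $G$ are $\Theta(d)$, and
\[
d\to\infty,\qquad t=d^{o(1)},\qquad\Delta(\Gamma)\le d^{1+1/\ell},\qquad n=o(d^{\ell-E}).
\]
\item Every edge of $G$ lies in $O(d^{\ell+E-1})$ induced cycles.
\end{enumerate}
In particular, $G$ contains $o(d^{2\ell})$ induced cycles. Counting the cycles through an edge of $G$ at $v_j$ also gives the following, for the closed walk generated by any broom.
\begin{enumerate}[label=(S\arabic*),start=3]
\item Let $j<\ell$, and suppose that $v_j\dots v_{2\ell-j}$ is a walk in $G$ whose vertices are consecutive on an induced cycle with substantial probability. If whp $\pi(v_j\dots v_{2\ell-j}\mid v_0\dots v_j)\le d^{-a+o(1)}$, then $a\le\ell+E$.
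\end{enumerate}

\subsection{Small sets}
We first show that $G$ has no small dense part.

\begin{lemma}\label{lem:small}
For all but finitely many terms of the sequence, every set $U$ of at most $d^{2L+1}$ vertices induces a subgraph of $G$ with spectral radius at most $d^{(1+\theta)/2}$.
\end{lemma}

\begin{proof}
Suppose not. Take a non-negative unit eigenvector for the largest eigenvalue of $G[U]$. Discard its entries below $d^{-2\ell}$, and split the others into $O(\log d)$ dyadic classes. Two classes $A,B$ satisfy $e_G(A,B)^2\ge d^{1+\theta-o(1)}|A||B|$. We may assume that they are disjoint, by taking a maximum cut if $A=B$. Repeatedly delete vertices whose degree between $A$ and $B$ is less than a third of the initial average on their side. This leaves a bipartite graph $H$ whose minimum degrees on the two sides are $d^{a+o(1)}$ and $d^{b+o(1)}$, where $a+b\ge1+\theta$. As $a,b\le1$, we have $a,b\ge\theta$.

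Call a broom \emph{rich} if $m\le L^2$, the edge $v_mv_{m+1}$ lies in $G$, whp $v_0$ touches neither $v_m$ nor $v_{m+1}$, and there are constants $a',b'>0$ with $a'+b'\ge1+27/L$ such that whp
\[
\pi(v_{m+1}\mid v_0,v_m)\le d^{-a'+o(1)},\qquad\pi(v_m\mid v_0,v_{m+1})\le d^{-b'+o(1)}.
\]

\emph{A rich broom exists.} Let $u_0u_1\dots$ be the stationary simple random walk on $H$. For $i\le m-2$, put
\[
\kappa(i,m)=\log_d\frac{\pi(u_{m-2}\mid u_i,u_m)}{\pi(u_{m-2}\mid u_m)}
=\log_d\frac{\pi(u_i\mid u_{m-2})}{\pi(u_i\mid u_m)},
\]
where the equality follows from Bayes' rule and the Markov property. The sum of $\kappa(0,m)$ over $m=2,4,\dots,L^2$ equals $-\log_d\pi(u_0\mid u_{L^2})$, which is whp at most $2L+1+o(1)$ by (P1). By Lemma~\ref{lem:chain}, it follows that for some $2\le m\le L^2$ the event
\[
F_m=\{u_0\dots u_m\text{ is induced and }\kappa(0,m)\le5/L-m/\ell^2\}
\]
is substantial. Take the least such $m$. Then $m\ge3$, because $\kappa(0,2)=-\log_d\pi(u_0\mid u_2)\ge\theta-o(1)$.

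Suppose that, conditioned on $F_m$, some $u_i$ with $1\le i\le m-2$ is not spread given $(u_0,u_m)$. Then, in the unconditioned measure, $\pi(u_i\mid u_0,u_m)\ge1/(t\log d)$ on a substantial part of $F_m$. On this part $\kappa(i,m)\le\kappa(0,m)+o(1)$, since
\[
\pi(u_{m-2}\mid u_0,u_m)\ge\pi(u_i\mid u_0,u_m)\,\pi(u_{m-2}\mid u_i,u_m).
\]
By stationarity $F_{m-i}$ is then substantial, contrary to the choice of $m$.

Next, $u_{m-1}$ is independent of $u_0$ given $(u_{m-2},u_m)$. Summing over the values of $u_{m-2}$ allowed by $F_m$ therefore gives
\[
\PP(F_m,\ u_{m-1}=x\mid u_0,u_m)\le d^{5/L}\,\PP(u_{m-1}=x\mid u_m)
\]
for every $x$. Condition on $F_m$ and on the side of $H$ that contains $u_m$, choosing the more likely side. By (P2), the walk $u_0\dots u_m$ is now the handle of a rich broom.

\emph{A shortest rich broom is clean.} Choose a rich broom with $m$ least possible over all subsequences. Suppose that $v_i\simeq v_j$ is substantial for some $i\le m-2$ and $i+2\le j\le2\ell-m$. Condition on these vertices being equal or on their being adjacent, whichever is substantial.

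If $j\le m$, shortcut the handle between $v_i$ and $v_j$. The new handle has length at least $2$, because whp $v_0\not\simeq v_m$. If $j>m$, then $i\ge1$, because whp $v_0$ touches no vertex of the zigzag. By the Markov property, $v_1,\dots,v_i$ are spread given $(v_0,v_j)$, so we are in the adjacent case. Take the handle $v_0\dots v_iv_j$, followed by one more step of the zigzag chain. In both cases, (P2) shows that we have a shorter rich broom, a contradiction.

By Lemma~\ref{lem:close}, with substantial probability the vertices of the zigzag are consecutive on an induced cycle. So (S3), applied with $j=m$, gives
\[
(1+27/L)(\ell-L^2)\le\ell+25L^2.
\]
This is false, since $\ell\ge L^3$ and $L>27$.
\end{proof}

\subsection{Profiles of walks}
For a walk $x_0x_1\dots$ in $G$, write $w(p,q)=w^{q-p}_{x_px_q}$. Given an array $g=(g(p,q))_{0\le p\le q\le\ell}$ and $\eta>0$, let $\cW_m$ be the set of walks of length $m$ in $G$ with
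\[
|\log_dw(p,q)-g(p,q)|<\eta\qquad\text{for all }0\le p\le q\le m.
\]
We call $g$ a \emph{profile} if $|\cW_\ell|=\Omega(nd^\ell)$ for every fixed $\eta>0$. In that case $|\cW_m|=\Omega(nd^m)$ for all $m\le\ell$. A profile is \emph{periodic} if $g(p+2,q+2)=g(p,q)$ whenever both sides are defined.

\begin{lemma}\label{lem:profile}
Along a subsequence there is a periodic profile. Every profile satisfies $g(p,p)=g(p,p+1)=0$ and $g(0,\ell)\ge E$, and for $q\ge p+2$,
\[
g(p+1,q)-g(p+1,q-1)\le g(p,q)-g(p,q-1)\le1.
\]
\end{lemma}

\begin{proof}
For a uniformly random walk of length $\ell$, the array $(\log_dw(p,q))$ lies in a fixed compact set. Pass to a subsequence along which its law converges weakly. Every point in the support of the limit is a profile.

Fix $\delta>0$. Colour each walk of length $2\lceil\ell/2\rceil$ by its array rounded down to multiples of $\delta$, and apply Lemma~\ref{lem:period}. The stationary and uniform measures on walks agree up to constant factors. So the closed set of arrays that are periodic up to error $\delta$ has positive limit measure. As $\delta$ is arbitrary, compactness gives a periodic point in the support.

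By (P1), whp $w(0,\ell)\ge d^{\ell-o(1)}/n$, and whp
\[
w(p,q-1)/w(p,q)=\pi(x_{q-1}\mid x_p,x_q)\ge d^{-1-o(1)}.
\]
This gives $g(0,\ell)\ge E$ and the upper bound. For the remaining inequality, put $r=q-p$. Summing over all walks $x_p\dots x_q$, we get
\[
\sum\frac{w(p+1,q)\,w(p,q-1)}{w(p,q)\,w(p+1,q-1)}
\le\sum_{x,y:\,w^r_{xy}>0}\frac1{w^r_{xy}}\sum_{u\in N_G(x)}w^{r-1}_{uy}\sum_{v\in N_G(y)}w^{r-1}_{xv}
=\sum_{x,y}w^r_{xy}.
\]
So the ratio on the left has mean $O(1)$, and whp it is at most $d^{o(1)}$.
\end{proof}

From now on $g$ is a periodic profile, and $\eta>0$ is sufficiently small in terms of $g$ and $\ell$. Define
\[
s(p,r,q)=g(p,q)-g(p,r)-g(r,q),\qquad\lambda_q(j)=s(q-j,q-1,q).
\]
The \emph{gain} $\lambda_q(j)$ depends only on $j$ and the parity of $q$, so for $j<\ell$ we may use it with any integer $q$. By Lemma~\ref{lem:profile},
\[
0=\lambda_q(1)\le\lambda_q(2)\le\dots\le1,\qquad g(p,m)=\sum_{q=p+1}^m\lambda_q(q-p).
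\]
The reversed array $g(\ell-q,\ell-p)$ is also a periodic profile, and its gains are the numbers $s(p,p+1,q)$. Everything we prove about gains therefore applies to these numbers too.

For $0<r<m$ we have
\begin{equation}\label{eq:s}
s(0,r,m)=\sum_{q=r+1}^m\big(\lambda_q(q)-\lambda_q(q-r)\big).
\end{equation}
Write each term as a sum of the non-negative increments $\lambda_q(j)-\lambda_q(j-1)$. A given $j$ occurs for $\min(r,m-r,j-1,m-j+1)$ consecutive values of $q$. Keeping only $L<j\le m-L$, we find that for $m\ge2L$ and either parity of $q$,
\begin{equation}\label{eq:middle}
s(0,r,m)\ge\Big\lfloor\frac{\min(r,m-r,L)}2\Big\rfloor\big(\lambda_q(m-L)-\lambda_q(L)\big).
\end{equation}

Let $P$ be uniform in $\cW_m$. Counting walks and using (P2) gives the following.
\begin{enumerate}[label=(W\arabic*)]
\item Whp $\pi(P_r\mid P_{\le p},P_{\ge q})\le d^{-s(p,r,q)+O(\eta)}$.
\item Whp $\pi(P_r\mid P_0)\le d^{g(0,r)-r+O(\eta)}$. Given $P_0$, the vertex $P_r$ has at most $d^{r-g(0,r)+O(\eta)}$ possible values.
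\end{enumerate}
By (W1), if $s(p,r,q)>0$, then $P_r$ is spread given $(P_{\le p},P_{\ge q})$. If $s(0,r,m)>3$, then whp $P_r$ is at distance more than $2$ in $\Gamma$ from any random vertex that is independent of $P$ given $(P_0,P_m)$.

\begin{lemma}\label{lem:short}
We have $\lambda_q(L)\le\theta$ for both parities of $q$. Consequently $g(p,q)\le q-p-2+\theta$ for $q\ge p+2$, and a uniform walk in $\cW_m$ is whp induced.
\end{lemma}

\begin{proof}
Let $p\in\{0,1\}$, and put $h=g(p,p+L)$ and $h'=g(p,p+L-1)$. Among the subwalks $x_p\dots x_{p+L}$ of walks in $\cW_\ell$, some $\Omega(d^L)$ have a common first vertex. Let $A$ and $B$ be the sets of their penultimate and last vertices. Then
\[
|A|=O(d^{L-1-h'+\eta}),\qquad|B|=O(d^{L-h+\eta}),\qquad e_G(A,B)=\Omega(d^{L-h'-\eta}).
\]
Lemma~\ref{lem:small} gives $e_G(A,B)^2\le d^{1+\theta}|A||B|$, so $h-h'\le\theta+4\eta$. Now let $\eta\to0$.

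The bound on $g(p,q)$ follows by summing gains. It shows that $x_p\simeq x_q$ holds for only an $O(d^{1+1/\ell+g(p,q)+\eta-(q-p)})=o(1)$ proportion of $\cW_m$.
\end{proof}

A large gain on a longer interval produces many induced cycles through a broom. This leads to the following restriction.

\begin{lemma}\label{lem:long}
If $2L\le m\le\ell-L$ and $\lambda_m(m-L)>38/L$, then
\[
g(0,m)+(\ell-m)\lambda_m(m)\le E+2L.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_m(m)=s(0,m-1,m)$, so that $\lambda>\theta+6/L$. By \eqref{eq:middle} and Lemma~\ref{lem:short},
\[
s(0,r,m)>0\ \text{ for }2\le r<m,\qquad s(0,r,m)>3\ \text{ for }L\le r\le m-L.
\]
If $s(0,1,m)=0$, then all terms of \eqref{eq:s} vanish for $r=1$, so $g(1,q)=g(0,q)$ for $1\le q\le m$. In this case we discard position $0$ and relabel. This preserves $g(0,m)$, $\lambda$ and the remaining values of $s$, and it lowers $m$ by one, which only strengthens the inequality to be proved. So we may assume that $s(0,r,m)>0$ for all $0<r<m$.

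Take a uniform walk in $\cW_m$ as a handle. By (W1) and (P2) this defines a broom, and whp
\begin{equation}\label{eq:steps}
\pi(v_{m+1}\mid v_0,v_m)\le d^{-\lambda+O(\eta)},\qquad\pi(v_m\mid v_0,v_{m+1})\le d^{-1+O(\eta)}.
\end{equation}

\emph{The broom is clean.} The handle is whp induced. Let $i\le m-2$ and let $u$ be a vertex of the zigzag. Given $v_0$, it is distributed as $v_{m-1}$ or as $v_m$. Since $\lambda\le1$, (W2) shows that whp $\pi(u\mid v_0)\le d^{g(0,m-1)-(m-1)+O(\eta)}$. Given $v_0$, there are at most $d^{i-g(0,i)+1+1/\ell+O(\eta)}$ touching pairs of values for $(v_i,u)$. Moreover, $v_i$ is independent of $u$ given $(v_0,v_m)$. By (W1) we get $\PP(v_i\simeq u)\le o(1)+d^{\gamma+O(\eta)}$, where
\begin{align*}
\gamma&=\big(i-g(0,i)+1+1/\ell\big)-s(0,i,m)+g(0,m-1)-(m-1)\\
&=g(i,m)-(m-i-2)-\lambda+1/\ell\ \le\ \theta-\lambda+1/\ell\ <\ 0.
\end{align*}

Let $j$ be given by Lemma~\ref{lem:close}. By part (b) of that lemma and (W1), we have $j\notin[L,m-L]$.

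\emph{We cannot have $j>m-L$.} Suppose that we do. Condition on $v_0$, and consider the matrix
\[
N(x,y)=\sqrt{\PP(v_{m+1}=y\mid v_m=x)\,\PP(v_m=x\mid v_{m+1}=y)}.
\]
It represents a conditional expectation operator, so its norm is at most $1$. Replace by zero the entries for which \eqref{eq:steps} fails. The norm is still at most $1$, and whp the zigzag uses no such pair. For a vertex $z$, put
\[
\phi_z(x)=\sqrt{\PP(v_m=x)}\;\PP(v_j\simeq z\mid v_m=x).
\]
Then $\sum_z\|\phi_z\|^2\le\Delta(\Gamma)+1$. The probability that $z$ touches both $v_j$ and $v_{2\ell-j}$, and that no erased pair is used, equals
\[
\langle\phi_z,(NN^T)^{\ell-m}\phi_z\rangle\le\langle\phi_z,(NN^T)^L\phi_z\rangle.
\]
The support of $\phi_z$ lies within distance $m-j<L$ in $G$ of the set of vertices touching $z$. Hence all walks that contribute to the right-hand side stay in a set of $O(d^{2L+1/\ell})$ vertices. By \eqref{eq:steps} and Lemma~\ref{lem:small}, the right-hand side is at most
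\[
d^{L(\theta-\lambda)+O(\eta)}\|\phi_z\|^2\le d^{-5}\|\phi_z\|^2.
\]
Summing over $z$ contradicts Lemma~\ref{lem:close}(b).

Thus $j<L$. Given $v_0\dots v_j$, expose the rest of the handle, then the zigzag, and then the second handle as far as $v_{2\ell-j}$. By (P2) and \eqref{eq:steps}, their conditional probabilities are whp at most
\[
d^{-(m-j)},\qquad d^{-(1+\lambda)(\ell-m)},\qquad d^{g(0,j)-g(0,m)},
\]
each up to a factor $d^{O(\eta)}$. Lemma~\ref{lem:close}(a) and (S3) now give
\[
g(0,m)+(\ell-m)\lambda\le E+j+g(0,j)+O(\eta)\le E+2L.\qedhere
\]
\end{proof}

We deduce that the gains cannot be concentrated on one parity.

\begin{lemma}\label{lem:parity}
We have $\lambda_q(\ell-2L)>0$ for both parities of $q$.
\end{lemma}

\begin{proof}
Suppose that this gain vanishes for one parity, and let $m\le\ell-2L$ range over the integers of the other parity. Put $D(m)=E+2L-g(0,m)$, so that $D(m-2)=D(m)+\lambda_m(m)$.

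Let $m_1$ be the largest such $m$. Since $g(0,\ell)\ge E$ and gains are at most $1$, we have $D(m_1)\le4L+1$. Let $m_0$ be the largest such $m$ with $\lambda_m(m-L)\le38/L$. By Lemma~\ref{lem:short}, $m_0\ge2L-1$. Moreover,
\[
g(0,m_0)\le\frac\ell2\cdot\frac{38}L+L,\qquad\text{so}\qquad D(m_0)>5L^2.
\]
For $m_0<m\le m_1$, Lemma~\ref{lem:long} gives $\lambda_m(m)\le D(m)/(\ell-m)$, and hence
\[
D(m-2)\le\Big(1+\frac1{\ell-m}\Big)D(m).
\]
Since $(1+1/r)^2\le(r+1)/(r-1)$, the product of these factors is at most $\sqrt{\ell/(2L-1)}\le L$. So $D(m_0)\le L(4L+1)$, a contradiction.
\end{proof}

\subsection{Excluding the chords}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be uniform in $\cW_\ell$, and let $Q$ be an independent copy of $P$ given its ends. Both are whp induced. We show that, with substantial probability, $P_i\not\simeq Q_j$ for all $0<i,j<\ell$.

This is enough. Indeed, for every $\delta>0$, with probability at least $1-\delta$ the ends are joined by at least $\delta|\cW_\ell|/n^2$ walks of $\cW_\ell$. In that case the pair $(P,Q)$ has probability at most $n^2/(\delta|\cW_\ell|^2)$. So a substantial event contains $\Omega(|\cW_\ell|^2/n^2)=\Omega(d^{2\ell})$ pairs, whereas $G$ contains only $o(d^{2\ell})$ induced cycles.

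\emph{Case 1: $s(0,r,\ell)>3$ for all $L\le r\le\ell-L$.} By (W1), whp $P_i\not\simeq Q_j$ whenever $i$ or $j$ lies in this range. List the other interior positions in the order
\[
1,2,\dots,L-1,\ \ell-1,\ell-2,\dots,\ell-L+1.
\]
Lemma~\ref{lem:parity}, applied to $g$ and to its reverse, gives $s(r-1,r,\ell)>0$ for $r<L$ and $s(L-1,r,r+1)>0$ for $r>\ell-L$. So each listed vertex of $P$ is spread given the ends and the vertices listed before it, and the same holds for $Q$.

Impose the conditions $P_i\not\simeq Q_j$ in increasing order of the sum of the ranks of $i$ and $j$ in the list. Each time, condition on the ends, the vertices of $P$ listed before $i$, and the vertices of $Q$ listed before $j$. Every earlier condition involves one of these vertices, so Lemma~\ref{lem:pair} applies.

\emph{Case 2: $s(0,r,\ell)\le3$ for some $L\le r\le\ell-L$.} By \eqref{eq:middle}, for both parities,
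\[
\lambda_q(\ell-L)\le\lambda_q(L)+6/L\le38/L.
\]
If $\lambda_q(L)=0$ for one parity, then $g(0,\ell)\le L+\frac\ell2\cdot\frac{44}L<E$, which is impossible. The same holds for the reversed profile. Put
\[
I^-(r)=[r-L+2,r],\qquad I^+(r)=[r,r+L-2].
\]
By (W1), $P_r$ is spread given the vertices of $P$ outside $I^-(r)$, and also given those outside $I^+(r)$, provided that the interval in question lies in $[1,\ell-1]$.

If $i+L+2\le j<\ell$, then
\[
\big(j-g(0,j)\big)-\big(i-g(0,i)\big)=\sum_{q=i+1}^j\big(1-\lambda_q(q)\big)\ge2-76/L>1+1/\ell.
\]
By (W2), whp $Q_j$ then touches none of the possible values of $P_i$. By symmetry, it remains to consider pairs with $|i-j|\le L+1$.

We treat these pairs in three rounds. For each pair we apply Lemma~\ref{lem:pair}, conditioning on everything except one interval of $P$ and one interval of $Q$.
\begin{enumerate}
\item Take the pairs with $i,j\le3L$ in increasing order of $i+j$, using $I^+(i)$ and $I^+(j)$.
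\item Take the pairs with $i,j\ge\ell-3L$ in decreasing order of $i+j$, using $I^-(i)$ and $I^-(j)$.
\item Take the remaining pairs in increasing order of $|i-j|$. Use $I^-(i)$ and $I^+(j)$ if $i\le j$, and $I^+(i)$ and $I^-(j)$ otherwise.
\end{enumerate}
All these intervals lie in $[1,\ell-1]$. We must check that no pair treated earlier lies in the product of the two intervals. This is clear in the first two rounds. In the third, say $i\le j$, so that $j>3L$ and $i<\ell-3L$. Every other pair $(i',j')$ in the product has $i'\le i$ and $j'\ge j$. It therefore belongs to neither of the first two rounds, and $j'-i'>j-i$. This completes the proof.
\end{proof}

\section{Proof of the Theorem at the Exact Density}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that the theorem fails, and apply Lemma~\ref{lem:reg} with $k=\ell$. Increase $t$ as far as (R2) allows, so that $d^\ell/n=\Theta(K^Mt^{\ell-1})$. By (R3), $G$ contains $O(nd^\ell t^{\ell-1})$ induced cycles. Since $n=\Omega(d)$, we also have $d/t\ge K^{3^\ell}$.

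Call a walk of length $q\ge2$ in $G$ \emph{heavy} if its ends are joined by at least $K^{3^q}t^{q-1}$ walks of length $q$. By (P1), a uniform walk of length $\ell$ is whp heavy.

\emph{Step 1: for each $r\le\ell$, a substantial proportion of the walks of length $r$ have no heavy subwalk of length $2$.} This is trivial for $r=1$. Suppose that it holds for $r$ and fails for $r+1$. Take a uniform such walk of length $r$. Let $u$ be its last vertex, and let $x_1,\dots,x_\ell$ be independent copies of its penultimate vertex given $u$. By (P2), whp $\pi(x_i\mid u)\le\omega/d$, however slowly $\omega\to\infty$. Extending the walk by one of these copies, we see from the failure for $r+1$ that whp all walks $x_iux_j$ with $i\ne j$ are heavy.

Let $y_i$ be a uniform common neighbour of $x_i$ and $x_{i+1}$ in $G$, chosen independently, with indices modulo $\ell$. We apply Lemma~\ref{lem:pair} in three rounds. First impose $x_i\not\simeq x_j$ for $i\ne j$, before choosing the $y_i$. Then impose $y_i\not\simeq x_j$ for $j\ne i,i+1$, with $X=y_i$ and $Y=(y_{j-1},x_j,y_j)$. Finally impose $y_i\not\simeq y_j$ for $i\ne j$. Each time we condition on all the other vertices. Thus $x_1y_1\dots x_\ell y_\ell$ is an induced cycle with substantial probability.

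Whp $\pi(u,x_1,\dots,x_\ell)\le K/(nd^\ell)$. For a given cycle, $u$ must be a common neighbour of $x_1$ and $x_2$, so summing over $u$ at worst cancels the probability of $y_1$. Outside a negligible event, each labelled cycle therefore has probability at most $K(K^9t)^{1-\ell}/(nd^\ell)$. This is $o(1/(nd^\ell t^{\ell-1}))$, a contradiction.

\emph{Step 2.} For $\ell=2$, Step 1 is already a contradiction. Otherwise it gives $3\le m\le\ell$ such that a substantial proportion of the walks of length $m$ are heavy and have no heavy proper subwalk. Take a uniform such walk as a handle, and put $b=3^{m-1}\ge9$. By (P2), whp $\pi(v_m\mid v_0,v_{m-1})\le K/d$ and, for $0<i,j<m$,
\begin{equation}\label{eq:heavy}
\pi(v_i\mid v_0,v_m)\le K^{1-2b}\,\frac{w^i_{v_0v_i}}{t^i}\le\frac{K^{1-b}}t,\qquad
\pi(v_j\mid v_0)\le K^{1+b}\,\frac{t^{j-1}}{d^j}.
\end{equation}
So we have a broom. Any two vertices are joined by $O(dK^bt^{m-2})$ possible handles. Hence the second bound, with $j=m-1$, also holds for $v_m$, and so for every vertex of the zigzag.

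Let $u=Q_j$ with $j<m$, or let $u$ be a vertex of the zigzag and $j=m-1$. Then $u$ is independent of the first handle given $(v_0,v_m)$. Since $\sum_xw^i_{v_0x}=O(d^i)$, \eqref{eq:heavy} gives, for $0<i<j$,
\[
\PP(v_i\simeq u)\le o(1)+O\Big(Kd\cdot K^{1-2b}\frac{d^i}{t^i}\cdot K^{1+b}\frac{t^{j-1}}{d^j}\Big)
=o(1)+O\big(K^{3-b}(t/d)^{j-i-1}\big)=o(1).
\]
The vertex $v_0$ touches a vertex of the zigzag with probability $o(1)+O(K^{2+b}(t/d)^{m-2})=o(1)$. Two vertices at distance $2\le q<m$ along the handle touch with probability $O(K^{1+b}(t/d)^{q-1})=o(1)$. Thus the broom is clean, and whp $P_i\not\simeq Q_j$ for all distinct $0<i,j<m$.

By Lemma~\ref{lem:sep}, the arms are induced and separated with substantial probability. Given this, each of the $m-1$ events $P_i\simeq Q_i$ with $0<i<m$ has probability at most $1-c+o(1)$. Since $(m-1)(1-c)<1$, the closed walk is an induced cycle with substantial probability. On the other hand, by \eqref{eq:heavy} and (P2), its probability is whp at most
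\[
\frac{O(1)}{nd^m}\cdot\Big(\frac{K^{2-b}}{dt}\Big)^{\ell-m}\cdot\frac{K^{1-3b}}{t^{m-1}}=o\Big(\frac1{nd^\ell t^{\ell-1}}\Big).
\]
This contradicts the bound on the number of induced cycles.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} shows that, for large $\ell$, a counterexample to Problem~\ref{prob} would need average degree between $t(n/t)^{1/\ell}$ and $O\big(t(n/t)^{1/\ell+O(\ell^{-4/3})}\big)$. By Theorem~\ref{thm:exact} it would also need $c\le1-1/(\ell-1)$. Our arguments leave this range open.

We have not optimised the term $25\ell^{2/3}$. It pays for localising the walk in Lemma~\ref{lem:small}, for the vertices discarded in Lemma~\ref{lem:close}, and for the error $6/L$ that arises from \eqref{eq:middle}. At the exact density, Section~\ref{sec:exact} uses the assumption on $c$ only to exclude the chords $P_iQ_i$. Excluding these simultaneously for every $c>0$ would settle Problem~\ref{prob}.

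\end{document}
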